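\documentclass[10pt,journal,twocolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}

\newcommand{\mypar}[1]{{\bf #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hb}{\overline{h}}
\newcommand{\xs}{x^\star}

\title{Compressed Sensing with Prior Information:\\ A Short Proof by Counting Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mota, Deligiannis, and Rodrigues bounded the number of Gaussian measurements that $\ell_1$-$\ell_1$ minimization needs in order to recover a sparse signal when a similar signal is available. We give a short, self-contained proof of their theorem, in all five of its cases, with weaker assumptions and smaller constants. Along the $2n$ signed coordinate directions, the objective has at most four different slopes. Counting them gives one formula for every value of the tradeoff parameter, and one elementary Gaussian estimate turns that formula into each of the bounds. The same two steps apply to $\ell_1$-$\ell_2$ minimization.
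\end{abstract}

\section{Introduction}

Compressed sensing (CS) recovers a sparse signal from a small number of linear measurements~\cite{Donoho,CRT}. Still fewer may suffice if a similar signal, such as the previous frame of a video, is at hand. Mota, Deligiannis, and Rodrigues~\cite{MDR} quantified this gain. The purpose of this paper is to prove their main theorem more simply.

\mypar{Compressed sensing}
Suppose that $\xs\in\R^n$ has exactly $s$ nonzero entries and that we observe $y=A\xs$, where $A\in\R^{m\times n}$ has i.i.d.\ centered Gaussian entries. Minimizing $\|x\|_1$ subject to $Ax=y$ is likely to return $\xs$ once $m$ exceeds $2s\log(n/s)+O(s)$ by a suitable margin~\cite{CRPW}.

\mypar{CS with prior information}
Given also a vector $w\in\R^n$ that resembles $\xs$, and a parameter $\beta>0$, one can replace $\|x\|_1$ by
\begin{align}
f_1(x)&:=\|x\|_1+\beta\|x-w\|_1\,,\quad\text{or}\label{eq:f1}\\
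f_2(x)&:=\|x\|_1+\tfrac{\beta}{2}\|x-w\|_2^2\,.\label{eq:f2}
\end{align}
The resulting problems are called $\ell_1$-$\ell_1$ and $\ell_1$-$\ell_2$ minimization. The main result of~\cite{MDR}, its Theorem~3, bounds the squared Gaussian width of the tangent cone of $f_1$ at $\xs$, which governs the number of measurements. It has five cases: one for $\beta=1$, two for $\beta<1$, and two for $\beta>1$.

\subsection{Overview of Our Approach and Main Results}

We sort the $2n$ directions $\pm e_1,\dots,\pm e_n$, rather than the $n$ coordinates. Each of the two norms in~\eqref{eq:f1} has slope $+1$ or $-1$ along each direction, so $f_1$ has slopes $\pm1\pm\beta$. Their multiplicities are read from a Venn diagram of two sets. By the Cauchy--Schwarz inequality, the squared width is at most the sum of one fixed function over the scaled slopes. Opposite slopes combine exactly, and only two Gaussian tails are left to estimate.

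\mypar{Overview of results}
\begin{itemize}
\item Theorem~\ref{thm:l1l1} contains all five cases of~\cite[Thm.~3]{MDR}. Its proof, in Sections~\ref{sec:aux} and~\ref{sec:proof1}, quotes nothing beyond the Cauchy--Schwarz and Jensen inequalities.
\item Theorem~\ref{thm:l1l2} obtains the $\ell_1$-$\ell_2$ bounds of~\cite[Thm.~4]{MDR} from the same lemmas, with one exponent corrected.
\end{itemize}

\mypar{A representative result}
Let $l$ be the number of nonzero entries of $\xs-w$. Let $\hb$ be the number of indices with $\xs_i(\xs_i-w_i)>0$, called \emph{bad components} in~\cite{MDR}.

\begin{Theorem}[$\ell_1$-$\ell_1$ minimization with $\beta=1$]\label{thm:simple}
Assume $0<s+l<2n$, let $\beta=1$, and put
\[
B:=2\hb\log\Big(\frac{2n}{s+l}\Big)+\frac58(s+l)\,.
\]
If $m\ge B+1$, then $\xs$ is the only minimizer of $f_1$ on $\{x:Ax=y\}$ with probability at least
\[
1-\exp\Big(-\tfrac12\big(\sqrt{m-1}-\sqrt B\big)^2\Big)\,.
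\]
\end{Theorem}

The quantity $s+\xi/2$ of~\cite[Thm.~1]{MDR} equals $(s+l)/2$, so the threshold there is $B+1$ with $7/10$ in place of $5/8$. The success probability printed there is too large; see Appendix~\ref{app:prob}. That error does not affect~\cite[Thm.~3]{MDR}.

\mypar{A numerical example}
The opening example of~\cite{MDR} has $n=1000$, $s=70$, $l=28$, and $\hb=11$. Rounded up, the bound on the squared width is $135$ in~\cite{MDR} and $128$ here.

\subsection{Outline}

Section~\ref{sec:related} reviews earlier work and says what we take from it. Section~\ref{sec:geometry} defines widths and slopes. We state the results in Section~\ref{sec:main} and prove them in Section~\ref{sec:proofs}. The appendices, on which no proof depends, justify our two corrections to~\cite{MDR}.

\section{Related Work}\label{sec:related}

Penalties on the distance to a known signal were used for tomography by Chen, Tang, and Leng~\cite{PICCS}, and together with a support estimate by Vaswani and Lu~\cite{VL}. The bounds proved here, apart from their constants, are due to~\cite{MDR}, as are the parameters in which they are expressed. That work also has a conference version~\cite{MDRconf} and a journal version~\cite{MDRjournal}. Our numbering, comparisons, and corrections refer to the 2014 text~\cite{MDR}; we have not checked them against~\cite{MDRjournal}.

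Gordon's theorem~\cite{Gordon} was brought into CS by Rudelson and Vershynin~\cite{RV}. Bounding a width by means of a Lagrange multiplier goes back to Stojnic~\cite{Stojnic} and to Oymak and Hassibi~\cite{OH}. In~\cite{CRPW,ALMT,Tropp}, the method takes its usual form: one estimates the mean squared distance from a Gaussian vector to a scaled subdifferential. Later analyses of prior information start from the same distance, for example those of Luong \emph{et al.}~\cite{Luong} for several prior signals and of Zhang, Cui, and Liu~\cite{ZCL} for a correlation penalty. Tropp~\cite[Sec.~4.3]{Tropp} gives a short computation for the plain $\ell_1$-norm. Its result, $2s\log(n/s)+2s$, is weaker than the case $w=0$, $\beta=1$ of~\cite[Thm.~3]{MDR}.

The proof in~\cite{MDR} follows this method. It passes to the polar cone and identifies that cone through the subdifferential, which requires deciding when zero is a subgradient (its Lemma~4). It bounds the mean squared distance from a Gaussian variable to an interval in six configurations, using upper and lower estimates of the Gaussian tail (its Lemma~2). It then maximizes an auxiliary function by calculus (its Lemma~3) and derives the five bounds in turn.

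Our Lemma~\ref{lem:slopes} is the multiplier bound just described, written for separable functions and proved directly; we do not claim the bound itself as new. The values of the multiplier are those of~\cite{CRPW,MDR}, and the comparison of two tails in Lemma~\ref{lem:tails} is the one made in~\cite{MDR}. Our function $\psi$ appears in~\cite[App.~A]{MDR}, and shifting the variable of integration is a textbook way to bound Gaussian tails. What we add is the count by signed directions, the exact pairing of opposite slopes before anything is estimated, and a tail bound with enough slack to make the calculus unnecessary.

\section{The Geometry of $\ell_1$-$\ell_1$ and $\ell_1$-$\ell_2$ Minimization}\label{sec:geometry}

\subsection{Known Results and Tools}

For a convex function $f:\R^n\to\R$, the \emph{tangent cone} at $\xs$ is
\[
T_f:=\{\lambda d:\ \lambda\ge0,\ f(\xs+d)\le f(\xs)\}\,.
\]
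With $g\sim\mathcal N(0,I_n)$, its \emph{Gaussian width} is
\[
\omega(T_f):=\E\sup\{g^\top d:\ d\in T_f,\ \|d\|_2\le1\}\,.
\]
The following form of Gordon's theorem converts a width bound into a recovery guarantee. We need it only for Theorem~\ref{thm:simple}.

\begin{Theorem}[Corollary 3.5 in~\cite{Tropp}]\label{thm:gordon}
Let $A\in\R^{m\times n}$ have i.i.d.\ standard Gaussian entries, and let $y=A\xs+\eta$ with $\|\eta\|_2\le\delta$. Let $0<\lambda<\sqrt{m-1}-\omega(T_f)$. With probability at least $1-\e^{-\lambda^2/2}$, every minimizer $\hat x$ of $f$ on $\{x:\|Ax-y\|_2\le\delta\}$ satisfies
\[
\|\hat x-\xs\|_2\le\frac{2\delta}{\sqrt{m-1}-\omega(T_f)-\lambda}\,.
\]
\end{Theorem}

The width in~\cite{Tropp} is defined with unit vectors only. It is at most ours, so the statement there implies this one.

\subsection{Signed Directions and Their Slopes}

Let $\U:=\{\pm e_1,\dots,\pm e_n\}$, where the $e_i$ are the standard basis vectors, and write $z_+:=\max\{z,0\}$. A vector $d\in\R^n$ has $2n$ nonnegative coordinates $d_u:=(u^\top d)_+$, $u\in\U$, and
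\begin{equation}\label{eq:coords}
d=\sum_{u\in\U}d_u\,u\,,\qquad \|d\|_2^2=\sum_{u\in\U}d_u^2\,.
\end{equation}

\begin{Definition}[Slopes]
The slope of a convex function $f$ at $\xs$ along $u\in\U$ is
\[
c_u:=\lim_{\epsilon\downarrow0}\frac{f(\xs+\epsilon u)-f(\xs)}{\epsilon}\,.
\]
\end{Definition}

For instance, $\|\cdot\|_1$ has slope $-1$ when $u^\top\xs<0$, and slope $+1$ otherwise. A bad component corresponds to a direction along which both norms in~\eqref{eq:f1} decrease.

\section{Main Results}\label{sec:main}

\subsection{Definitions and Preliminary Results}

\begin{Definition}[Parameters, after~\cite{MDR}]
Let $I$ and $J$ be the supports of $\xs$ and $\xs-w$. Put
\begin{gather*}
s:=|I|\,,\quad l:=|J|\,,\quad q:=|I\cup J|\,,\quad p:=s+l\,,\\
h:=|\{i:\xs_i(\xs_i-w_i)<0\}|\,,\\
\hb:=|\{i:\xs_i(\xs_i-w_i)>0\}|\,.
\end{gather*}
\end{Definition}

Since $|I\cap J|=h+\hb$, inclusion--exclusion gives
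\begin{equation}\label{eq:p}
p=s+l=q+h+\hb\,.
\end{equation}

\subsection{$\ell_1$-$\ell_1$ Minimization}

The ranges $\beta<1$ and $\beta>1$ differ only in which norm carries the larger weight. To treat them together, set
\[
\sigma:=\begin{cases}s\,,&\beta\le1\\ l\,,&\beta>1\,,\end{cases}
\qquad\quad
\rho:=\frac{|1-\beta|}{1+\beta}\,.
\]

\begin{Theorem}[$\ell_1$-$\ell_1$ minimization]\label{thm:l1l1}
Assume $0<p<2n$.
\begin{enumerate}
\item If $\beta=1$, then
\begin{equation}\label{eq:b1}
\omega(T_{f_1})^2\le2\hb\log\frac{2n}{p}+\frac58\,p\,.
\end{equation}
\item If $\beta\ne1$ and
\begin{equation}\label{eq:c2}
\frac{q-\sigma}{2n-p}\le\rho\,\Big(\frac{p}{2n}\Big)^{4\beta/(1+\beta)^2},
\end{equation}
then
\begin{equation}\label{eq:b2}
\omega(T_{f_1})^2\le2\big[\hb+(\sigma-\hb)\rho^2\big]\log\frac{2n}{p}+\sigma+\frac p4\,.
\end{equation}
\item Let $\beta\neq1$, $q>\sigma$, $k>0$, and $r:=1+(q-\sigma)/k$. If
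\begin{equation}\label{eq:c3}
\frac{q-\sigma}{2n-p}\ge\rho\,r^{-4\beta/(1-\beta)^2},
\end{equation}
then
\begin{equation}\label{eq:b3}
\omega(T_{f_1})^2\le2\Big[\frac{\hb}{\rho^2}+\sigma-\hb\Big]\log r+\sigma+\frac k4\,.
\end{equation}
\end{enumerate}
\end{Theorem}

To see that this contains~\cite[Thm.~3]{MDR}, note first that the assumptions $\xs\ne0$ and $q<n$ made there give $0<p\le2q<2n$. For $\beta>1$, identity~\eqref{eq:p} gives
\[
q-\sigma=s-(h+\hb)\,,\qquad \sigma-\hb=q+h-s\,.
\]
The five cases then correspond as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccl}
\hline
Case in~\cite{MDR}&$\beta$&Part of Theorem~\ref{thm:l1l1}\\
\hline
1&$=1$&1\\
2a&$<1$&2\\
2b&$<1$&3, with $k=s$, $r=q/s$\\
3a&$>1$&2\\
3b&$>1$&3, with $k=h+\hb$, $r=s/k$\\
\hline
\end{tabular}
\end{center}
In each row the condition on $\beta$ is exactly that of~\cite{MDR}. So is the bound, except that $5/8$ replaces $7/10$ and $1/4$ replaces $2/5$. We do not need the further assumptions $w\neq\xs$ and, for $\beta=1$, $\hb>0$.

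\subsection{$\ell_1$-$\ell_2$ Minimization}

Let $K:=\{i\notin I:\beta|w_i|>1\}$ and
\[
v_\beta:=\sum_{i\in I}\big(\operatorname{sign}\xs_i+\beta(\xs_i-w_i)\big)^2+\sum_{i\in K}(\beta|w_i|-1)^2.
\]
Let $\theta:=\min_{i\in J\setminus I}\big|1-\beta|w_i|\big|$, with $\theta:=1$ if $J\subseteq I$. In~\cite{MDR}, $K$ is written $K^{\neq}$ and $\theta$ is written $|1-\beta\overline w|$. The result there gives no finite bound when $\theta=0$.

\begin{Theorem}[$\ell_1$-$\ell_2$ minimization]\label{thm:l1l2}
Assume $s>0$, $q<n$, and $\theta>0$.
\begin{enumerate}
\item If $\dfrac{q-s}{n-q}\le\theta\Big(\dfrac nq\Big)^{\theta^2-1}$, then
\[
\omega(T_{f_2})^2\le2v_\beta\log\frac nq+s+|K|+\frac q2\,.
\]
\item If $q>s$ and $\dfrac{q-s}{n-q}\ge\theta\Big(\dfrac qs\Big)^{1-1/\theta^2}$, then
\[
\omega(T_{f_2})^2\le\frac{2v_\beta}{\theta^2}\log\frac qs+|K|+\frac32\,s\,.
\]
\end{enumerate}
\end{Theorem}

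Both bounds have smaller linear terms than those of~\cite[Thm.~4]{MDR}, and the first condition is unchanged. The second condition is printed there with exponent $4(1-1/\theta^2)$. Appendix~\ref{app:l1l2} shows that the statement fails with that exponent.

\section{Proof of Main Results}\label{sec:proofs}

\subsection{Auxiliary Results}\label{sec:aux}

Let $Z\sim\mathcal N(0,1)$, with density $\varphi$, and define
\[
\psi(v):=\E\,(Z-v)_+^2\,,\qquad v\in\R\,.
\]
This function is nonnegative and decreasing. By symmetry, $\psi(-v)=\E\,(v-Z)_+^2$, and hence
\begin{equation}\label{eq:pair}
\psi(v)+\psi(-v)=\E\,(Z-v)^2=1+v^2\,.
\end{equation}
In particular, $\psi(0)=1/2$.

\begin{Lemma}\label{lem:slopes}
Let $f(x)=\sum_if^{(i)}(x_i)$, with each $f^{(i)}:\R\to\R$ convex. For every $t\ge0$,
\[
\omega(T_f)^2\le\sum_{u\in\U}\psi(tc_u)\,.
\]
\end{Lemma}

\begin{proof}
By separability and convexity,
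\[
f(\xs+d)-f(\xs)=\sum_u\big[f(\xs+d_uu)-f(\xs)\big]\ge\sum_uc_ud_u\,.
\]
The last sum is positively homogeneous in $d$, so it is at most zero on $T_f$. For $d\in T_f$ with $\|d\|_2\le1$, \eqref{eq:coords} and Cauchy--Schwarz therefore give
\[
g^\top d\le\sum_u(g^\top u-tc_u)\,d_u\le\Big(\sum_u(g^\top u-tc_u)_+^2\Big)^{1/2}.
\]
Take the supremum over $d$ and then the expectation. Each $g^\top u$ is standard Gaussian, so Jensen's inequality gives the claim.
\end{proof}

\begin{Lemma}\label{lem:tails}
Let $N,\alpha,k>0$, and put $r:=1+N/k$ and $t:=\sqrt{2\log r}/\alpha$. Then $N\psi(\alpha t)\le k/8$. If $M\ge0$ and $\gamma>0$ satisfy
\begin{equation}\label{eq:compare}
\frac MN\le\frac\gamma\alpha\,r^{\gamma^2/\alpha^2-1},
\end{equation}
then also $M\psi(\gamma t)\le k/8$.
\end{Lemma}

\begin{proof}
For $v>0$ we have $z\e^{-vz}\le1/(\e v)$, so
\[
\psi(v)=\varphi(v)\int_0^\infty\!\big(z\e^{-vz}\big)\,z\e^{-z^2/2}\,dz\le\frac{\varphi(v)}{\e v}=:\tau(v)\,.
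\]
Since $1-1/r\le\min\{1,\log r\}\le\sqrt{\log r}$,
\[
N\tau(\alpha t)=\frac{k\,(1-1/r)}{2\e\sqrt{\pi\log r}}\le\frac{k}{2\e\sqrt\pi}<\frac k8\,.
\]
The right-hand side of~\eqref{eq:compare} equals $\tau(\alpha t)/\tau(\gamma t)$, so \eqref{eq:compare} says that $M\tau(\gamma t)\le N\tau(\alpha t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:l1l1}}\label{sec:proof1}

\subsubsection{Generic Bound}
The two norms in $f_1$ have slope $-1$ on the respective sets
\begin{align*}
S&:=\{u\in\U:u^\top\xs<0\}\,,\\
L&:=\{u\in\U:u^\top(\xs-w)<0\}\,,
\end{align*}
and slope $+1$ elsewhere. We have $|S|=s$, $|L|=l$, and $|S\cap L|=\hb$. Put $a:=1+\beta$ and $b:=|1-\beta|$. The slope of $f_1$ is $-a$ on $S\cap L$, $\beta-1$ on $S\setminus L$, $1-\beta$ on $L\setminus S$, and $a$ on the rest of $\U$. For every $\beta$, the count is therefore
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
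\text{slope}&-a&-b&b&a\\ \hline
\text{number}&\hb&\sigma-\hb&p-\sigma-\hb&2n-p+\hb
\end{array}
\]
Apply Lemma~\ref{lem:slopes}, and eliminate $\psi(-at)$ and $\psi(-bt)$ with~\eqref{eq:pair}. For all $t\ge0$, this gives
\begin{multline}\label{eq:generic}
\omega(T_{f_1})^2\le\sigma+\big[\hb a^2+(\sigma-\hb)b^2\big]t^2\\
+(2n-p)\,\psi(at)+(p-2\sigma)\,\psi(bt)\,.
\end{multline}

\subsubsection{Specification of the Bound}
In each part we take $t$ from Lemma~\ref{lem:tails}.

\mypar{Part 1}
Here $b=0$, so the first and last terms of~\eqref{eq:generic} add up to $p/2$. Lemma~\ref{lem:tails} with $(N,\alpha,k)=(2n-p,\,a,\,p)$ has $a^2t^2=2\log(2n/p)$ and bounds the third term by $p/8$. This proves~\eqref{eq:b1}.

For the other two parts, note that $b/a=\rho$ and $a^2-b^2=4\beta$. Also, $p-\sigma$ is $s$ or $l$, so it is at most $q$. We may thus replace $p-2\sigma$ by $q-\sigma\geq0$ in~\eqref{eq:generic}.

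\mypar{Part 2}
Use the same $(N,\alpha,k)$, and $(M,\gamma)=(q-\sigma,\,b)$. Then~\eqref{eq:compare} is~\eqref{eq:c2}, so the last two terms of~\eqref{eq:generic} add up to at most $p/4$. This proves~\eqref{eq:b2}.

\mypar{Part 3}
Use $(N,\alpha)=(q-\sigma,\,b)$ and $(M,\gamma)=(2n-p,\,a)$, with the given $k$. Then $b^2t^2=2\log r$, and~\eqref{eq:compare} is~\eqref{eq:c3} after taking reciprocals. The last two terms of~\eqref{eq:generic} add up to at most $k/4$. This proves~\eqref{eq:b3}.\hfill$\square$

\smallskip
Theorem~\ref{thm:simple} follows from~\eqref{eq:b1} and Theorem~\ref{thm:gordon}: take $\delta=0$ and let $\lambda$ increase to $\sqrt{m-1}-\sqrt B$. Minimizers exist because $f_1$ is coercive, and rescaling $A$ does not change them.

\mypar{Remarks}
For $w=0$ and $0<s<n$, \eqref{eq:b1} reads
\[
\omega(T_{\|\cdot\|_1})^2\le2s\log(n/s)+5s/4\,.
\]
This is the bound stated in~\cite[Prop.~3.10]{CRPW}. A footnote of~\cite{MDR} points out a slip in its derivation and raises $5/4$ to $7/5$. The original constant is nonetheless valid.

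Conditions~\eqref{eq:c2} and~\eqref{eq:c3} can also be avoided. Using the $t$ of Part~1 and $0\le\psi(bt)\le1/2$ in~\eqref{eq:generic}, we get, for every $\beta>0$,
\[
\omega(T_{f_1})^2\le2\big[\hb+(\sigma-\hb)\rho^2\big]\log\frac{2n}p+\max\Big\{\sigma,\frac p2\Big\}+\frac p8\,.
\]
Unlike~\eqref{eq:b3}, this stays bounded as $\beta\to1$. In the example of the introduction, where $q=76$, it is below $150$ at $\beta=0.9$. The only case of~\cite[Thm.~3]{MDR} that applies there gives about $761$.

\subsection{Proof of Theorem~\ref{thm:l1l2}}

We apply Lemma~\ref{lem:slopes} to $f_2$ and add the contributions of $e_i$ and $-e_i$.

For $i\in I$, the two slopes are $\pm c$ with $c=\operatorname{sign}\xs_i+\beta(\xs_i-w_i)$. By~\eqref{eq:pair} they contribute $1+c^2t^2$.

For $i\notin I$, the slopes are $1\pm\beta|w_i|$. If $i\in K$, lowering the larger one to $\beta|w_i|-1$ and using~\eqref{eq:pair} bounds the contribution by $1+(\beta|w_i|-1)^2t^2$. For the other $i\in J\setminus I$, of which there are at most $q-s$, both slopes are at least $\theta$. For the remaining $n-q$ indices, both equal~$1$. Hence
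\begin{multline*}
\omega(T_{f_2})^2\le s+|K|+v_\beta t^2\\
+2(n-q)\,\psi(t)+2(q-s)\,\psi(\theta t)\,.
\end{multline*}
Part~1 follows from Lemma~\ref{lem:tails} with $(N,\alpha)=(2(n-q),1)$, $(M,\gamma)=(2(q-s),\theta)$, and $k=2q$. Part~2 follows by exchanging the two pairs and taking $k=2s$.\hfill$\square$

\appendices

\section{The Probability in Theorem 1 of~\cite{MDR}}\label{app:prob}

That theorem claims a failure probability below $\exp(-\frac12(m-\sqrt m)^2)$. Take $n=26$, $m=25$, $\xs=e_1$, and $w=0$. Its hypotheses hold, because $\hb=s=l=1$ and $2\log26+12/5<25$. The claimed failure probability is below $\e^{-200}$.

The nullspace of $A$ is distributed as the span of $g\sim\mathcal N(0,I_{26})$. Suppose that $|g_1|\ge1$ and $|g_j|\le1/25$ for all $j\ge2$. Then $e_1-g/g_1$ is feasible, differs from $\xs$, and has $\ell_1$-norm at most~$1$. Thus $\xs$ is not the unique minimizer of $f_1=2\|\cdot\|_1$. Since $\Pr(|Z|\ge1)>1/4$ and $\varphi(1/25)>1/4$, this event has probability at least $\frac14\,50^{-25}>\e^{-100}$.

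\section{The Exponent in Theorem 4 of~\cite{MDR}}\label{app:l1l2}

For an integer $\kappa\ge2$, take $n=2+16^{\kappa^2-1}$, $\beta=1$, $\xs=e_1$, and $w=\frac32e_1+(1-1/\kappa)e_2$. Then $s=1$, $q=2$, $\theta=1/\kappa$, and $v_\beta=1/4$. The standing assumptions of~\cite[Thm.~4]{MDR} hold, since $\beta\ne1/(w_1-\xs_1)$. So does the printed condition of its second case,
\[
\frac{q-s}{n-q}\ge\theta\Big(\frac qs\Big)^{4(1-1/\theta^2)}.
\]
The conclusion would be $\omega(T_{f_2})^2\le\frac12\kappa^2\log2+\frac95$.

For each $j\ge3$, the directional derivative of $f_2$ at $\xs$ along $e_j-3e_1$ is $-1/2$, so this vector lies in $T_{f_2}$. Hence
\[
\omega(T_{f_2})\ge\frac1{\sqrt{10}}\;\E\max_{j\ge3}g_j\,.
\]
The expected maximum of $N$ independent standard Gaussian variables is $(1+o(1))\sqrt{2\log N}$. It follows that $\omega(T_{f_2})^2\ge(\frac45-o(1))\,\kappa^2\log2$, which contradicts the conclusion for large $\kappa$.

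\end{document}
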